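# Supercritical Turing bifurcations in two and three dimensions: global bounds and convective stability of pulled fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider general reaction-diffusion systems on $\mathbb R^2$ and $\mathbb R^3$ near a Turing bifurcation. A whole circle or sphere of wave vectors is then critical, and the Ginzburg-Landau formalism does not describe arbitrary perturbations. We give an explicit criterion under which all small bounded solutions exist globally and remain small, without assuming gradient structure, periodicity or localization. In the plane, the criterion is a positivity condition on the Landau coefficients, and is close to necessary. As a consequence, we obtain nonlinear convective stability, with rate $t^{-3/2}$, of critical pulled planar fronts with a Turing-unstable wake. The proof combines an algebraic positivity lemma on the critical circle with a monotonicity formula built on the one-dimensional heat kernel.

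## 1. Introduction

When an equilibrium of a dissipative system loses stability, one first wants to know whether the transition is gradual. If nonlinear terms stop the growth of all small perturbations at a small amplitude, the bifurcation is called supercritical. On a bounded domain, a center manifold reduces this question to an ODE. On an unbounded domain, a continuum of modes becomes unstable and no such reduction exists.

We address this question for Turing bifurcations in systems
$$\partial_t u=L(-\Delta)u+f_\mu(u),\qquad t>0,\quad x\in\mathbb R^d,\quad u\in\mathbb R^n, \tag{1.1}$$
where $L$ is a matrix polynomial and $u=0$ is critical at $\mu=0$. This class contains the classical reaction-diffusion models, the Swift-Hohenberg (SH) equation, and their couplings.

For $d=1$ the answer is known. Only two wave numbers are critical, and small solutions follow a Ginzburg-Landau equation [CE90]. By iterating this approximation, [Sch94] showed that solutions of size $\mathcal O(\sqrt\mu)$ keep this size forever when the cubic coefficient has the right sign; see also [MS95, Sch99]. The approximation theory was recently extended to quasilinear systems in [BS26].

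Such a bound is also the key to the stability of fronts whose wake undergoes a Turing bifurcation [SS01]. The front outruns the pattern, but to prove it one must know that the pattern stays small. This was carried out in [GS07, BGS09] for bistable fronts. Our starting point is [Gar21], which treats the critical pulled front of a Kolmogorov-Petrovski-Piskunov (KPP) equation coupled to SH:
$$\begin{cases}\partial_tu=D\Delta u+\alpha u(1-u^2)+\beta v,\\ \partial_tv=-(1+\Delta)^2v+v(\mu-\sigma v^2)-\gamma v(1-u).\end{cases}\tag{1.2}$$
All these results are one-dimensional. In higher dimensions, [GLY17] treats planar fronts for a special class of reaction terms, and [RW26] treats bounded perturbations of spectrally stable planar fronts.

For $d\ge2$, rotation invariance makes a whole circle or sphere critical. Amplitude equations then only describe solutions with finitely many prescribed orientations, over finite times [CH93, Sch95]. The closest global result is [MRRZ25], which proves that for $d\le2$ the attractor of the scalar SH equation is trivial at onset and shrinks to zero as $\mu\to0$. That equation has a pointwise dissipative nonlinearity. In a general system, saturation is an indirect effect of the damped modes, visible only while the solution is uniformly small. To our knowledge, no global smallness result was available for general systems when $d\geq2$, nor for the SH equation when $d=3$.

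We prove such a result for $d=2,3$. The initial perturbation is any small bounded, uniformly continuous function, and its size need not shrink with $\mu$. In the plane, it is enough that the hexagon coefficient be small and that the Landau equations be dissipative for all finite families of rolls, and we prove a partial converse. Landau's law $|u|\lesssim\sqrt\mu$ then holds in quadratic mean. It fails pointwise, because rolls can focus, as predicted formally in [BS78, PZM85]. We then deduce convective stability of pulled fronts in these dimensions.

Some questions remain open. For $d=3$ our criterion is only sufficient, and our uniform bound is logarithmic, which we do not expect to be optimal. The method gives nothing for $d\ge4$.

## 2. Main result

### 2.1. Notations

Throughout, $d\in\{2,3\}$. We assume $L(s)=L_0(s)+L_1$, where $L_1$ is a constant real matrix and $L_0$ is diagonal, with real polynomial entries that tend to $-\infty$ as $s\to+\infty$. The map $(\mu,u)\mapsto f_\mu(u)$ is smooth, $\mu$ may be a vector, $f_\mu(0)=0$, and
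$$f(u):=f_0(u)=B(u,u)+N_3(u)+\mathcal O(|u|^4),$$
with $B$ symmetric bilinear and $N_3$ cubic. Solutions are mild solutions, continuous in time with values in the space $BUC$ of bounded, uniformly continuous functions. We write $a\lesssim b$ for $a\le Cb$.

We first assume a Turing instability with wave number one.

> $(H_1)$ The eigenvalues of $L(s)$, $s\ge0$, have negative real part, except for an algebraically simple eigenvalue $0$ at $s=1$. Its continuation $\lambda(s)$ satisfies $\lambda''(1)<0$.

Let $\phi(s),\phi^*(s)$ be smooth real right and left eigenvectors for $\lambda(s)$, with $\phi^*\cdot\phi=1$, and let $\phi_0,\phi_0^*$ be their values at $s=1$. Set
$$h=\phi^*\cdot B(\phi,\phi),\qquad B_0=B(\phi_0,\phi_0),\qquad \ell(u)=\phi_0^*\cdot B(\phi_0,u),\qquad c_3=\phi_0^*\cdot N_3(\phi_0).$$
The number $h(1)$ is the hexagon coefficient. When it vanishes, we define
$$\Gamma(s)=2\ell\big(L(s)^{-1}B_0\big)-c_3-\frac{h'(1)^2}{2|\lambda''(1)|}\mathbf 1_{s=1},\qquad s\ge0. \tag{2.1}$$
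Here $L(1)^{-1}B_0$ is any solution of $L(1)w=B_0$. It exists, and its choice is irrelevant, since $\phi_0^*\cdot B_0=\ell(\phi_0)=0$. The Landau coefficients are
$$G(\theta)=\begin{cases}2\big[\Gamma(0)+\Gamma(2+2\cos\theta)+\Gamma(2-2\cos\theta)\big]&\text{if }\theta\notin\pi\mathbb Z,\\ 2\Gamma(0)+\Gamma(4)&\text{if }\theta\in\pi\mathbb Z.\end{cases}\tag{2.2}$$
To see their meaning, let $k_\theta=(\cos\theta,\sin\theta)$, and take directions $\theta_j$ no two of which differ by a multiple of $\pi/3$. At onset, the superposition $\sum_j2A_j\cos(k_{\theta_j}\cdot x)\phi_0$ obeys at leading order
$$\dot A_j=-A_j\sum_iG(\theta_i-\theta_j)A_i^2. \tag{2.3}$$
The last term of (2.1) only affects hexagonal angles. It accounts for the wave number dependence of the quadratic interaction, known from formal expansions such as [KNP95].

> $(H_2)$ We have $h(1)=0$. If $d=3$, then $\Gamma>0$ on $[0,4]$. If $d=2$, there exists $c>0$ such that, for all finite families $\theta_j\in\mathbb R$, $y_j\ge0$,
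> $$\sum_{i,j}G(\theta_i-\theta_j)y_iy_j\ge c\Big(\sum_jy_j\Big)^2. \tag{2.4}$$

We call the left side of (2.4) the *Landau form*. Appendix C checks both hypotheses for the Brusselator, and for a planar example where $\Gamma$ changes sign.

We treat the departure from onset as a forcing term:
$$\partial_tu=L(-\Delta)u+f(u)+F(t,x),\qquad |F|\le\varepsilon\,(\varepsilon^2+|u|^2). \tag{2.5}$$
This allows linear terms of order $\varepsilon^2$, a hexagon coefficient of order $\varepsilon$, and sources of order $\varepsilon^3$, all with arbitrary dependence on $(t,x)$. Finally, we set
$$\Omega(r)=r^{1/2}\ \text{ if }d=2,\qquad\qquad\Omega(r)=|\log r|^{-1/2}\ \text{ if }d=3.$$

**Theorem 2.1.** *Assume $(H_1)$ and $(H_2)$. There exist $\delta_0,C>0$ with the following property. Let $0\le\varepsilon\le\delta_0$ and $0<\delta\le\delta_0$, and let $u$ solve (2.5) on an interval $[0,t_{\max})$, with $\|u(0)\|_\infty\le\delta$. Set $r(t)=\varepsilon+(\delta^{-2}+t)^{-1/2}$. Then for all $t<t_{\max}$,*
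$$\|u(t)\|_\infty\le C\,\Omega(r(t)),\qquad\sup_{x_0}\ r(t)^d\int_{|x-x_0|\le1/r(t)}|u(t,x)|^2\,dx\le C\,r(t)^2. \tag{2.6}$$

For $|u|\le1$ we have $|f_\mu(u)-f(u)|\lesssim|\mu||u|$, so (1.1) has the form (2.5) with $\varepsilon=C|\mu|^{1/2}$. By continuation we obtain the following.

**Corollary 2.2.** *Assume $(H_1)$ and $(H_2)$. If $|\mu|$ and $\delta$ are small enough, every solution of (1.1) with $\|u(0)\|_\infty\le\delta$ is global, and satisfies (2.6) with $r(t)=|\mu|^{1/2}+(\delta^{-2}+t)^{-1/2}$. In particular, $u=0$ is asymptotically stable in $BUC$ at $\mu=0$.*

In the plane, there is little room to improve either the hypothesis or the conclusion.

**Theorem 2.3.** *Let $d=2$, assume $(H_1)$, and suppose that $u=0$ is asymptotically stable in $BUC$ at $\mu=0$. Then $h(1)=0$, and the Landau form is nonnegative*

1. *on every family in which no two directions differ by $\pm\pi/3$ modulo $\pi$;*
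2. *on the regular hexagon $\theta=(0,\pi/3,2\pi/3)$, $y=(1,1,1)$.*

If $\Gamma$ is continuous at $s=1$, the first item extends to all families by density. Only the case of equality then separates the necessary condition from $(H_2)$. By (3.2) below, this happens whenever the system has a linear symmetry sending $\phi_0$ to $-\phi_0$.

**Proposition 2.4.** *Consider $\partial_tu=-(1+\Delta)^2u+\mu u-u^3$ on $\mathbb R^2$, with $\mu>0$ small. For all sufficiently small $a>0$, the solution with Bessel datum $aJ_0(|x|)$ satisfies $\sup_tu(t,0)\ge c\,\mu^{1/4}|\log\mu|^{-1/2}$, where $c>0$ is absolute. Hence the exponent in $\Omega(r)=r^{1/2}$ is optimal.*

We now turn to fronts. Let $Q_\mu(\xi)$, with $\xi=x_1-c_\mu t$, be a planar front of (1.1) whose wake is $u=0$. Its linearization in the moving frame is $\mathcal A_\mu=L(-\Delta)+c_\mu\partial_\xi+f_\mu'(Q_\mu)$. As in [Gar21], we use the norms $\|P\|_\pm=\sup|P|/\omega_\pm$, where
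$$\omega_\pm=e^{-\theta\xi}\ \text{ for }\xi\le0,\qquad\omega_+=(1+\xi)e^{-\eta_*\xi},\quad\omega_-=(1+\xi)^{-3}e^{-\eta_*\xi}\ \text{ for }\xi\ge0.$$
No transverse decay is required. We assume the linear estimate typical of a critical pulled front [FH18].

> $(H_3)$ There exist $\theta,\eta_*,C_0>0$ such that, for all small $\mu$, we have $|Q_\mu(\xi)|\le C_0\min(1,e^{\theta\xi})$ and $\|e^{t\mathcal A_\mu}P\|_+\le C_0(1+t)^{-3/2}\|P\|_-$.

**Theorem 2.5.** *Assume $(H_1)$–$(H_3)$, and let $|\mu|$ and $\delta$ be small enough. If $\|P_0\|_\infty+\|P_0\|_-\le\delta$, the solution $Q_\mu+P$ of (1.1) with $P(0)=P_0$ is global, and*
$$\|P(t)\|_+\le2C_0(1+t)^{-3/2}\|P_0\|_-.$$
*Moreover, $P$ satisfies (2.6) with $r(t)=|\mu|^{1/2}+(\delta^{-2/3}+t)^{-1/2}$.*

**Corollary 2.6.** *Let $D,\alpha,\sigma,\gamma>0$ satisfy $\gamma>8(\alpha/D)^2+4\alpha/D-2\alpha$. In dimensions two and three, Theorem 2.5 applies to the critical front $(q_*,0)$ of (1.2), with speed $c_*=2\sqrt{D\alpha}$, rate $\eta_*=\sqrt{\alpha/D}$, and small parameter $(\mu,\beta)$.*

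The bound on $\gamma$ is that of [Gar21]. Smallness of $\beta$ cannot be dropped from the bound on the wake: for fixed $\beta\neq0$ the hexagon coefficient of the state $(1,0)$ is a nonzero multiple of $\beta\gamma$, and Theorem 2.3 applies.

### 2.2. Sketch of the proof

Rescaling time multiplies $\Gamma$ by a positive number and only changes constants. We thus assume $\lambda''(1)=-1/2$ here, in Sections 3 and 4, and in Appendix A.

We make no attempt to describe the solution, and only estimate a weighted $L^2$ norm of its critical part $a$. Once the damped modes are eliminated, the nonlinear contribution to the energy balance is $-\int a^2\,\Gamma(-\Delta)(a^2)$. The first difficulty is its sign, since (2.4) only concerns finitely many exactly critical modes. Section 3 proves the following.

**Proposition 2.7** (Coercivity). *Under $(H_1)$ and $(H_2)$, there is a real polynomial $\Gamma_0$, with $\Gamma_0<\Gamma$ on $[0,4]$, such that every real $\psi\in L^4(\mathbb R^d)$ with Fourier support in $\{|k|\le2\}$ satisfies*
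$$\int\psi^2\,\Gamma_0(-\Delta)(\psi^2)\ge-C\|(1+\Delta)\psi\|_4\|\psi\|_4^3.$$

The second difficulty is localization. A fixed weight only controls averages of $a^2$ over large balls, whereas higher order terms are negligible only if $a$ is uniformly small. We use the fact that, at leading order, a critical wave packet diffuses only along its own wave vector. The right weight is therefore the *one-dimensional* backward heat kernel, in any dimension. Backward Gaussian weights are classical in regularity theory [GK85, Str88]. Here they give a Riccati inequality $E'\le-c\tau^{-(d-1)/2}E^2$, up to small terms, where $\tau$ is the backward time. It forces smallness precisely when $d\le3$. Section 4 makes this precise.

**Proposition 2.8** (Monotonicity). *Under $(H_1)$ and $(H_2)$, there exist $\delta_*>0$ and $\tau_*\geq1$ with the following property. Let $\varepsilon\le\delta_*$, and let $u$ solve (2.5) on $[t_1-T,t_1]$ with $|u|\le\delta_*$. Then for all $x_0$ and all $R\ge\sqrt{\tau_*}$,*
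$$\frac1R\int_{|x-x_0|\le R}|u(t_1)|^2\lesssim\min\Big\{\|u(t_1-T)\|_\infty^2(R^2+T)^{\frac{d-1}2},\ \Big(\int_{R^2}^{R^2+T}\tau^{-\frac{d-1}2}d\tau\Big)^{-1}\Big\}+\varepsilon^4(R^2+T)^{\frac{d+1}2}. \tag{2.7}$$

*Proof of Theorem 2.1.* Suppose that $|u|\le\delta_*$ up to time $t$, and write $r=r(t)$. Given $T_0\le r^{-2}/2$, apply (2.7) with $t_1=t$ and $T=\min(t,T_0)$. If $t<T_0$, then $\delta^{-2}\ge r^{-2}-t\ge r^{-2}/2$, and we use the first entry of the minimum. Otherwise we use the second. In both cases,
$$\frac1R\int_{|x-x_0|\le R}|u(t)|^2\lesssim r^2(R^2+T_0)^{\frac{d-1}2}+\Big(\int_{R^2}^{R^2+T_0}\tau^{-\frac{d-1}2}d\tau\Big)^{-1}+r^4(R^2+T_0)^{\frac{d+1}2}.$$
For $R=1/r$ and $T_0=r^{-2}/2$, the right side is $\mathcal O(r^{3-d})$. This is the second estimate in (2.6).

Next take $R=\sqrt{\tau_*}$, with $T_0=r^{-2}/2$ if $d=2$ and $T_0=1/r$ if $d=3$. This gives $\|u(t)\|_{L^2_{\rm ul}}\lesssim\Omega(r(t))$, where $\|\cdot\|_{L^2_{\rm ul}}$ is the supremum of the $L^2$ norms on unit balls.

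For $t'\le1$, the operator $e^{t'L_0(-\Delta)}$ maps $L^2_{\rm ul}$ to $L^\infty$ with norm $\mathcal O(t'^{-d/4})$, which is integrable. Also $|L_1u+f(u)+F|\lesssim|u|+\varepsilon^3$. Duhamel's formula on $[t-1,t]$ thus yields $\|u(t)\|_\infty\lesssim\Omega(r(t))$ for $t\ge1$. For $t\le1$, Gronwall's lemma gives $\|u(t)\|_\infty\lesssim\delta+\varepsilon^3\lesssim r(t)$.

If $\delta_0$ is small, these bounds imply $|u|\le\delta_*/2$. By continuity, the assumption $|u|\le\delta_*$ never fails. ∎

## 3. The quartic energy is coercive

### 3.1. The symbol near the critical frequencies

We identify a function of $s$ with the Fourier multiplier obtained by setting $s=|k|^2$. Let $m=(s-1)/2$ be the symbol of $M=-(1+\Delta)/2$, and let $\Pi u=(\phi^*\cdot u)\phi$. Since $h(1)=0$, the relations
$$\lambda=-m^2\Lambda,\qquad\ell(\phi)=mb_1,\qquad\phi^*\cdot B_0=mb_2,\qquad\Gamma_\perp=2\ell\big(L^{-1}(1-\Pi)B_0\big)-c_3 \tag{3.1}$$
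define smooth functions $\Lambda,b_1,b_2,\Gamma_\perp$ near $s=1$, with $\Lambda(1)=1$. Here $L$ is inverted on the range of $1-\Pi$. From the definitions,
$$b_2(1)+2b_1(1)=2h'(1),\qquad\Gamma(1)=\Gamma_\perp(1)-h'(1)^2,\qquad\Gamma=\Gamma_\perp-\frac{2b_1b_2}{\Lambda}\ \text{ for }s\ne1. \tag{3.2}$$
Hence $\lim_{s\to1}\Gamma(s)-\Gamma(1)=\frac14(b_2(1)-2b_1(1))^2\ge0$, so $\Gamma$ is locally bounded and lower semicontinuous.

For $d=3$, Proposition 2.7 holds with $\Gamma_0=0$. In the rest of this section $d=2$, and $\psi$ is as in that proposition.

### 3.2. Resonant quadruples

A polynomial $S$ in four vectors $k_1,\dots,k_4\in\mathbb R^2$ defines the quartic form
$$S[\psi]=\int\Big(S(-i\nabla_{x_1},\dots,-i\nabla_{x_4})\,\psi(x_1)\cdots\psi(x_4)\Big)\Big|_{x_1=\dots=x_4=x}dx.$$
It converges by Bernstein's inequality, and depends only on the average $S^{\rm sym}$ of $S$ over permutations. Four unit vectors with zero sum form a rhombus, a fact that also underlies the $L^4$ estimates of [Fef73, Cor77]. We accordingly set
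$$S^\sharp(\alpha,\alpha')=S^{\rm sym}(k_\alpha,-k_\alpha,k_{\alpha'},-k_{\alpha'}).$$

**Lemma 3.1.** *If $S^\sharp\equiv0$, then $|S[\psi]|\lesssim\|M\psi\|_4\|\psi\|_4^3$.*

*Proof.* We may assume that $S$ is symmetric. Identify $k_j$ with $z_j\in\mathbb C$. Modulo the polynomials $|k_j|^2-1$, we can replace $\bar z_j$ by $z_j^{-1}$. Then $S$ becomes a symmetric Laurent polynomial, which we write as $e_4^{-N}P(e_1,e_2,e_3,e_4)$ in terms of the elementary symmetric polynomials.

At $(z,-z,z',-z')$ we have $e_1=e_3=0$, $e_2=-z^2-z'^2$ and $e_4=z^2z'^2$. The polynomial $P(0,-z^2-z'^2,0,z^2z'^2)$ vanishes for $|z|=|z'|=1$, hence identically. Thus $P(0,\cdot,0,\cdot)=0$, and $P$ lies in the ideal generated by $e_1=\sum z_j$ and $e_3=e_4\sum z_j^{-1}$.

Therefore $S$ lies in the ideal generated by the two components of $\sum k_j$ and by the $|k_j|^2-1$. Multiples of the former are divergences and integrate to zero. Multiples of the latter are bounded as claimed, by the inequalities of Hölder and Bernstein. ∎

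For a polynomial $p$, let $S_p=p(|k_1+k_2|^2)$, so that $S_p[\psi]=\int\psi^2p(-\Delta)(\psi^2)$. With $\theta=\alpha-\alpha'$,
$$6S_p^\sharp=g_p(\theta):=2\big[p(0)+p(2+2\cos\theta)+p(2-2\cos\theta)\big]. \tag{3.3}$$

### 3.3. Construction of a nonnegative form

**Lemma 3.2.** *There are a polynomial $p<\Gamma$ on $[0,4]$ and an integer $N$ such that $H(\theta)=g_p(\theta)-G(0)\cos^{2N}\theta$ satisfies $H\le G$, and $\iint H(\theta-\theta')\,d\nu\,d\nu>0$ for every probability measure $\nu$ on the circle.*

*Proof.* Apply (2.4) to $j$ independent samples of $\nu$, with weights $1/j$. Taking expectations and letting $j\to\infty$, we get $\iint G\,d\nu\,d\nu\ge c$. In particular $G(0)>0$.

By lower semicontinuity and the Weierstrass theorem, $\Gamma$ is the pointwise limit on $[0,4]$ of a strictly increasing sequence of polynomials $p_N$. The functions $H_N=g_{p_N}-G(0)\cos^{2N}$ increase to $G$ everywhere. This includes $\theta\in\pi\mathbb Z$, where $g_{p_N}\to2G(0)$.

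The sets $\{\nu:\iint H_N\,d\nu\,d\nu>0\}$ are weakly open and increasing. By monotone convergence they cover the compact set of probability measures, so one of them is the whole set. ∎

*Proof of Proposition 2.7.* All angular integrals are taken with respect to the uniform probability measure. Let $\mathsf d(\theta)=(2K+1)^{-1/2}\sum_{|j|\le K}e^{ij\theta}$, so that $\mathsf d^2$ is a Fejér kernel. Let $\psi_\vartheta$ be the image of $\psi$ under the differential operator with symbol
$$(2K+1)^{-1/2}\Big(1+\sum_{j=1}^K\big(e^{-ij\vartheta}z^j+e^{ij\vartheta}\bar z^j\big)\Big),$$
where $k$ is identified with $z\in\mathbb C$. At $k=k_\alpha$ this symbol equals $\mathsf d(\alpha-\vartheta)$. Since $\psi$ is real, $\overline{\psi_\vartheta}=\psi_{\vartheta+\pi}$. Hence
$$S_+[\psi]:=\int\!\!\iint H(\vartheta-\vartheta')\,|\psi_\vartheta|^2|\psi_{\vartheta'}|^2\,d\vartheta\,d\vartheta'\,dx$$
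is a quartic form of the above type. It is nonnegative by Lemma 3.2, applied at each point $x$.

The function $H$ is even and $\pi$-periodic. Summing over the three ways of splitting a quadruple into two pairs, we find
$$3S_+^\sharp=\iint H(\vartheta-\vartheta')\,\mathsf d^2(\theta-\vartheta)\,\mathsf d^2(\vartheta')\,d\vartheta\,d\vartheta'+\mathcal E(\theta)+\mathcal E(\theta+\pi),$$
$$\mathcal E(\theta)=\iint H(\vartheta-\vartheta')\,\mathsf d(\theta-\vartheta)\mathsf d(\vartheta)\,\mathsf d(\theta-\vartheta')\mathsf d(\vartheta')\,d\vartheta\,d\vartheta'.$$

Let $K\to\infty$. The first term tends to $H(\theta)$ uniformly. By Cauchy-Schwarz, replacing $H(\vartheta-\vartheta')$ by $H(0)$ in $\mathcal E$ costs at most
$$\Big(\iint|H(\vartheta-\vartheta')-H(0)|^2\,\mathsf d^2(\vartheta)\mathsf d^2(\vartheta')\Big)^{1/2}=o(1).$$
Thus $\mathcal E(\theta)=H(0)\,\mathsf d^2(\theta)/(2K+1)+o(1)$. The quotient $\mathsf d^2(\theta)/(2K+1)$ lies in $[0,1]$, and tends to zero uniformly away from $2\pi\mathbb Z$. Since $0<H(0)\le G(0)$, we obtain uniformly in $\theta$
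$$3S_+^\sharp\le H(\theta)+G(0)\cos^{2N}\theta+o(1)=g_p(\theta)+o(1).$$

By lower semicontinuity, there is $c'>0$ with $p+c'<\Gamma$ on $[0,4]$. Fix $K$ so that $g_{p+c'}-3S_+^\sharp\ge0$. This function is an even, $\pi$-periodic trigonometric polynomial, so it equals $R(\cos^2\theta)$ for a polynomial $R$ that is nonnegative on $[0,1]$. The polynomial $p_1(s)=\frac s8R\big((s/2-1)^2\big)$ is nonnegative on $[0,4]$, and $g_{p_1}=R(\cos^2\theta)$.

Set $\Gamma_0=p+c'-p_1$. Then $\Gamma_0<\Gamma$ on $[0,4]$, and $(S_{\Gamma_0}-\frac12S_+)^\sharp=0$ by (3.3). Lemma 3.1 and $S_+[\psi]\ge0$ give the result. ∎

## 4. Small solutions are bounded in time

### 4.1. Weights

We use mixtures of Gaussians, whose polynomial tails are compatible with Fourier cut-offs. For $\tau\ge1$, set
$$K_\tau(x)=\tau^{-1/2}e^{-|x|^2/4\tau},\qquad\rho(\tau,x)=\int_0^\infty K_{\tau+\sigma}(x)\frac{d\sigma}{(1+\sigma)^3},\qquad I=\int\rho\,dx,\qquad\iota=\tau^{-2/5}. \tag{4.1}$$
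For a measure $\Psi$, let $\|\Psi\|_*=\int(1+|x|)^8\,d|\Psi|$.

**Lemma 4.1.** *The following hold uniformly in $\tau\ge1$.*

1. *$\nabla^2\rho\le(\partial_\tau\rho)\,\mathrm{Id}$ as quadratic forms.*
2. *$\rho\gtrsim\tau^{-1/2}$ for $|x|\le\sqrt\tau$, and $I$ is comparable to $\tau^{(d-1)/2}$.*
3. *$|\partial_\tau^i\nabla^j\rho|\lesssim\iota^{2i+j}\rho$ for $2i+j\le4$.*
4. *$\|\rho^\alpha(\Psi*g)-\Psi*(\rho^\alpha g)\|_p\lesssim\iota\|\Psi\|_*\|\rho^\alpha g\|_p$ for $0<\alpha\le1$ and $1\le p\le\infty$.*

*Proof.* The first item follows from
$$\nabla^2K_\tau=\Big(\frac{x\otimes x}{4\tau^2}-\frac{\mathrm{Id}}{2\tau}\Big)K_\tau\le\Big(\frac{|x|^2}{4\tau^2}-\frac1{2\tau}\Big)K_\tau\,\mathrm{Id}=(\partial_\tau K_\tau)\,\mathrm{Id}.$$
The second is a direct computation.

For the third, let $X=\tau+|x|^2$. The range $X\le\sigma\le2X$ shows that $\rho\gtrsim X^{-5/2}$. Put $\tau'=\tau+\sigma$ and $\zeta=1+|x|^2/\tau'$, so that $X\le\tau'\zeta$ and
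$$|\partial_\tau^i\nabla^jK_{\tau'}|\lesssim(\zeta/\tau')^{i+j/2}K_{\tau'}.$$
If $\zeta\le X^{1/10}$, then $\zeta/\tau'\le\zeta^2/X\le X^{-4/5}$. Otherwise the right side is $\mathcal O(X^{-5})$. Integrating in $\sigma$ gives $|\partial_\tau^i\nabla^j\rho|\lesssim X^{-2(2i+j)/5}\rho$, which implies the third item.

Next we claim that $\rho(x+y)\lesssim(1+|y|)^7\rho(x)$. For $|y|\le X^{2/5}/2$ this follows from the gradient bound just proved, and otherwise from $X^{-5/2}\lesssim\rho(x)$ and $\rho\le1$. Integrating the gradient along a segment then gives $|\rho(x+y)/\rho(x)-1|\lesssim\iota(1+|y|)^8$. The same bound holds for $\rho^\alpha$, and Young's inequality yields the last item. ∎

From now on, $\|g\|=\|\rho^{1/2}g\|_2$, while $\langle\cdot,\cdot\rangle$ is the unweighted $L^2$ pairing. By the last item, smooth compactly supported multipliers are bounded in all weighted norms. In particular, $\|\nabla^jg\|\lesssim\|g\|$ if $g$ has Fourier support in a fixed ball.

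### 4.2. Mode filters

Let $J_\eta=[1-\eta,1+\eta]$. Fix $\eta\le1/4$ so small that the symbols (3.1) are defined on $J_{3\eta}$, with $\Lambda>0$, that $\Gamma-\Gamma_0\ge c>0$ on $[0,4+4\eta]$, and that
$$\Lambda|X|^2-(b_2+2b_1)\,\mathrm{Re}(X\bar Y)+(\Gamma_\perp-\Gamma_0)|Y|^2\ge c\,(|X|^2+|Y|^2)\qquad\text{for }s\in J_\eta,\ X,Y\in\mathbb C. \tag{4.2}$$
This is possible: by (3.2), positive definiteness at $s=1$ is exactly the inequality $\Gamma(1)>\Gamma_0(1)$.

As in [Sch94], we use nested smooth cut-offs $\chi_0,\chi,\chi_1,\chi_2$ with values in $[0,1]$, each equal to $1$ on the support of the previous one. We require that $\chi_0=1$ near $s=1$, that $\chi_1$ be supported in $J_\eta$, and that $\chi_2$ equal $1$ on $J_\eta$ and be supported in $J_{2\eta}$.

Symbols defined only near $s=1$ are tacitly cut off outside $J_{2\eta}$. Other symbols that act on band-limited functions are tacitly cut off outside $[0,8]$.

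The vector symbol $W=-L^{-1}(1-\chi\Pi)B_0$ is smooth on $[0,\infty)$. We define $a$, $A$ and $z$ by
$$a=\chi\phi^*\cdot u,\qquad A=\chi_2\phi^*\cdot u,\qquad u=\phi a+W(a^2)+z. \tag{4.3}$$
Thus $W(a^2)$ is the quadratic response of the damped modes, and $z$ is the deviation from it. Note that $a=\chi A$ and $A-a=\chi_2\phi^*\cdot(W(a^2)+z)$. With $f_3=f(u)-B_0a^2$, equation (2.5) gives
$$\begin{aligned}\partial_tA&=\lambda A+\chi_2\phi^*\cdot(B_0a^2+f_3+F),\\ \partial_tz&=Lz+g,\qquad g=(1-\chi\Pi)(f_3+F)-2W(a\,\partial_ta).\end{aligned}\tag{4.4}$$
Both $z$ and $g$ are annihilated by $\chi_0\Pi$.

### 4.3. Linear dynamic

**Lemma 4.2.** *There is $\kappa>0$ such that the kernel $\Psi_t$ of $e^{tL}(1-\chi_0\Pi)$ satisfies $\|\Psi_t\|_*\lesssim e^{-2\kappa t}$.*

*Proof.* For $t\le1$, parabolic scaling bounds the kernels of the entries of $e^{tL_0}$ in the norm $\|\cdot\|_*$. This norm is submultiplicative under convolution. Since $L_1$ is a bounded perturbation and $\chi_0\Pi$ has a Schwartz kernel, the claim follows.

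For $t\ge1$, it suffices to bound the Schwartz seminorms of the symbol. For bounded $s$, the eigenvalues that contribute lie in a fixed half-plane $\mathrm{Re}\,\lambda\le-3\kappa$, so Cauchy's formula bounds all derivatives by $Ce^{-2\kappa t}$. For large $s$, the symmetric part of $L(s)$ is at most $-cs$. Hence $|e^{tL(s)}|\le e^{-cts}$, and derivatives only cost powers of $t$ and $s$. ∎

The next lemma rests on an identity of Morawetz type [Mor68]. The coefficient of its first term must be exact, because $\iota^3$ is integrable in $\tau$ while $\iota^2$ is not.

**Lemma 4.3.** *Let $A$ be bounded and real, with Fourier support in $\{|k|^2\in J_{2\eta}\}$. For bounded band-limited $g$,*
$$|\langle[M,\rho]A,Mg\rangle|\lesssim(\iota\|MA\|+\iota^2\|A\|)\,\|g\|. \tag{4.5}$$
*Moreover,*
$$\langle\rho A,\lambda A\rangle\le\frac12\int(\partial_\tau\rho)A^2-\langle\rho MA,\Lambda MA\rangle+C\big(\iota\|MA\|^2+\iota^3\|A\|^2\big).$$

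*Proof.* We have $[M,\rho]=-\nabla\rho\cdot\nabla-\frac12\Delta\rho$, and $M[M,\rho]A=[M,\rho]MA+[M,[M,\rho]]A$. The coefficients of the double commutator are derivatives of $\rho$ of order two to four. Lemma 4.1 then gives (4.5).

Write $\Lambda=1+m\Lambda_1$. Then
$$\langle\rho A,\lambda A\rangle=-\langle\rho MA,\Lambda MA\rangle-\langle[M,\rho]A,MA\rangle-\langle[M,\rho]A,M\Lambda_1MA\rangle.$$
The last term is an admissible error, by (4.5) and $\iota^2\|A\|\|MA\|\le\iota\|MA\|^2+\iota^3\|A\|^2$. Integrating by parts,
$$-\langle[M,\rho]A,MA\rangle=-\frac14\int(2\nabla\rho\cdot\nabla A+A\Delta\rho)(A+\Delta A)=\frac12\int\nabla^2\rho(\nabla A,\nabla A)-\frac18\int(\Delta^2\rho)A^2.$$
By Lemma 4.1, this is at most $\frac12\int(\partial_\tau\rho)|\nabla A|^2+C\iota^4\|A\|^2$. Finally, $-\Delta=1+2M$ gives
$$\int(\partial_\tau\rho)|\nabla A|^2=\int(\partial_\tau\rho)A^2+2\int(\partial_\tau\rho)A\,MA+\frac12\int(\Delta\partial_\tau\rho)A^2,$$
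and the last two terms are admissible errors. ∎

### 4.4. Nonlinear dynamic

We work in the setting of Proposition 2.8, with $x_0=0$ and $t_0=t_1-T$. At time $t$ we use the weight (4.1) with $\tau=R^2+t_1-t$. Constants are independent of $\delta_*\le1$ and $\tau_*\ge1$. Set
$$\mathcal D=\|Ma\|^2+\|a^2\|^2,\qquad Z=\|z\|^2,\qquad\mathcal N=\mathcal D+Z,\qquad\Phi=\varepsilon^4I,\qquad\tilde u=u-\phi_0a.$$
The functions $a,Ma,A,z,\tilde u$ are uniformly $\mathcal O(\delta_*)$. Since $\phi-\phi_0$ is divisible by $m$, the decomposition (4.3) gives
$$\|\tilde u\|+\|A-a\|+\|MA\|+\big\||u|^2\big\|\lesssim\mathcal N^{1/2},\qquad\|\rho^{1/4}A\|_4+\|\rho^{1/4}\tilde u\|_4\lesssim\mathcal N^{1/4}. \tag{4.6}$$
By Taylor's formula,
$$|f_3|\lesssim(|a|+|\tilde u|)(a^2+|\tilde u|),\qquad\phi_0^*\cdot f_3=2a\,\ell(\tilde u)+c_3a^3+\mathcal O(a^4+|\tilde u|^2). \tag{4.7}$$
In particular, $\|f_3\|\lesssim\delta_*\mathcal N^{1/2}$ and $\|\rho^{3/4}f_3\|_{4/3}\lesssim\mathcal N^{3/4}$.

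**Lemma 4.4.** *If $\delta_*$ is small and $\tau_*$ is large, then*
$$\frac d{dt}\|A\|^2\le-c\mathcal D+C\big(Z+\iota^3\|A\|^2+\Phi\big).$$

*Proof.* Call a term *negligible* if it is $\mathcal O\big((\delta_*^{1/2}+\iota)\mathcal N+\iota^3\|A\|^2\big)$. By (4.4) and Lemma 4.3, up to negligible terms,
$$\frac12\frac d{dt}\|A\|^2\le-\langle\rho MA,\Lambda MA\rangle+\big\langle\rho A,\chi_2\phi^*\cdot(B_0a^2+f_3+F)\big\rangle,$$
since the derivative of the weight cancels the first term of Lemma 4.3.

*Quadratic term.* Let $b=\chi_2b_2$, so that $\chi_2\phi^*\cdot B_0=mb$. Then
$$\langle\rho A,Mb(a^2)\rangle=\langle\rho MA,b(a^2)\rangle+\langle[M,\rho]A,b(a^2)\rangle.$$
We show that the commutator term is negligible. Since $b-b(1)$ is divisible by $m$, estimate (4.5) lets us replace $b$ by the constant $b(1)$. By (4.6), we can then replace $A$ by $a$. In what remains, the first order part is a total derivative:
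$$\langle[M,\rho]a,a^2\rangle=-\frac16\int(\Delta\rho)a^3=\mathcal O\big(\iota^2\|A\|\mathcal D^{1/2}\big).$$
This is negligible.

*Cubic term.* Using the last item of Lemma 4.1 twice, we move the multiplier $\chi_2\phi^*$ from $f_3$ to $A$. The error is $\mathcal O(\iota\|\rho^{1/4}A\|_4\|\rho^{3/4}f_3\|_{4/3})=\mathcal O(\iota\mathcal N)$. Moreover $\|\chi_2\phi^*A-\phi_0^*a\|\lesssim\mathcal N^{1/2}$. By (4.7), the contribution of $f_3$ is therefore $\langle\rho a^2,2\ell(\tilde u)+c_3a^2\rangle$, up to negligible terms.

*Forcing term.* By Hölder's inequality, its contribution is at most
$$C\|\rho^{1/4}A\|_4\|\rho^{3/4}F\|_{4/3}\lesssim\mathcal N^{1/4}\Phi^{3/4}+\mathcal N^{3/4}\Phi^{1/4}.$$

*Main term.* It remains to estimate
$$\mathcal Q=-\langle\rho MA,\Lambda MA\rangle+\langle\rho MA,b(a^2)\rangle+\langle\rho a^2,2\ell(\tilde u)+c_3a^2\rangle.$$
Let $\nu=m\chi_2\phi^*\cdot W=(1-\chi)b/\Lambda$. By (4.3) and $\ell(\phi_0)=0$,
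$$MA=Ma+\nu(a^2)+m\chi_2\phi^*\cdot z,\qquad\ell(\tilde u)=b_1Ma+\ell(W)(a^2)+\ell(z).$$
Set $X=\chi_1(\rho^{1/2}Ma)$, $\psi=\chi_1(\rho^{1/4}a)$ and $Y=\psi^2$. By Lemma 4.1,
$$\|X-\rho^{1/2}Ma\|_2+\|Y-\rho^{1/2}a^2\|_2\lesssim\iota\mathcal D^{1/2}. \tag{4.8}$$
We commute $\rho^{1/2}$ with the multipliers and apply Plancherel's theorem, with the unitary Fourier transform. This gives $\mathcal Q=\int q\,dk+\mathcal O(\iota\mathcal N+\mathcal N^{1/2}Z^{1/2})$, where
$$q=-\Lambda|\hat X+\nu\hat Y|^2+b\,\mathrm{Re}\big((\hat X+\nu\hat Y)\overline{\hat Y}\big)+2b_1\mathrm{Re}\big(\hat X\overline{\hat Y}\big)+\big(2\ell(W)+c_3\big)|\hat Y|^2.$$
Here $\hat X$ is supported in $\{s\in J_\eta\}$, and $\hat Y$ in $\{s\le4+4\eta\}$. There are two cases.

- For $s\notin J_\eta$, we have $\hat X=0$, $\nu=b/\Lambda$ and $W=-L^{-1}B_0$. The first two terms cancel, and $q=-\Gamma|\hat Y|^2$.
- For $s\in J_\eta$, we have $b=b_2$ and $2\ell(W)+c_3=-\Gamma_\perp+2b_1\nu$. With $X'=\hat X+\nu\hat Y$, we get
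$$q=-\Lambda|X'|^2+(b_2+2b_1)\,\mathrm{Re}\big(X'\overline{\hat Y}\big)-\Gamma_\perp|\hat Y|^2.$$

By (4.2) and the choice of $\eta$, in both cases $q\le-c(|\hat X|^2+|\hat Y|^2)-\Gamma_0|\hat Y|^2$.

Proposition 2.7 bounds $-\langle Y,\Gamma_0Y\rangle$ by $C\|M\psi\|_4\|\psi\|_4^3$. This is negligible, because $\|\psi\|_4\lesssim\mathcal D^{1/4}$ and
$$\|M\psi\|_4\lesssim\|\rho^{1/4}Ma\|_4+\iota\mathcal D^{1/4}\lesssim(\delta_*^{1/2}+\iota)\mathcal D^{1/4}.$$
With (4.8), we obtain $\mathcal Q\le-c\mathcal D+C\mathcal N^{1/2}Z^{1/2}$, up to negligible terms. Young's inequality concludes the proof. ∎

*Proof of Proposition 2.8.* We have $\|F\|\lesssim\varepsilon(\Phi^{1/2}+\mathcal N^{1/2})$ and $\|\partial_ta\|\lesssim\mathcal N^{1/2}+\Phi^{1/2}$. The source in (4.4) thus satisfies $\|g\|^2\lesssim\delta_*^2\mathcal N+\Phi$.

For $\tau_*$ large, $|\partial_\tau\rho|\le2\kappa\rho$. The norms $\|\cdot\|$ at times $t'\le t$ then differ at most by a factor $e^{\kappa(t-t')}$. Duhamel's formula, Lemma 4.2 and Cauchy-Schwarz give $Z\lesssim\tilde Z$, where
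$$\tilde Z(t)=e^{-\kappa(t-t_0)}Z(t_0)+\int_{t_0}^te^{-\kappa(t-t')}\|g(t')\|^2dt'.$$
For $\delta_*$ small, $\tilde Z'\le-\frac\kappa2\tilde Z+C\delta_*^2\mathcal D+C\Phi$. Set $E=\|A\|^2+C_1\tilde Z$. Taking $C_1$ large and then $\delta_*$ small, Lemma 4.4 yields
$$E'\le-c(\mathcal D+\tilde Z)+C\iota^3E+C\Phi.$$

By Cauchy-Schwarz and (4.6), $\|A\|^4\lesssim I\mathcal N$. Also $\tilde Z\lesssim I$, because $z$ and $g$ are uniformly bounded and $I(t')\lesssim(1+t-t')I(t)$. Hence $E^2\lesssim I(\mathcal D+\tilde Z)$, and
$$E'\le-\frac cIE^2+C\tau^{-6/5}E+C\varepsilon^4I. \tag{4.9}$$

Since $\tau^{-6/5}$ is integrable, the function
$$\tilde E=E\exp\Big(-C\int_{t_0}^t\tau^{-6/5}\Big)-C\int_{t_0}^t\varepsilon^4I$$
satisfies $\tilde E'\le-c'\max(\tilde E,0)^2/I$. Integrating,
$$E(t_1)\lesssim\min\Big\{E(t_0),\Big(\int_{t_0}^{t_1}\frac{dt}I\Big)^{-1}\Big\}+\varepsilon^4\int_{t_0}^{t_1}I\,dt.$$
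By (4.3), $\|u\|^2\lesssim E$ and $E(t_0)\lesssim\|u(t_0)\|_\infty^2I(t_0)$. The second item of Lemma 4.1 now gives (2.7). ∎

**Remark 4.5.** For the cubic SH equation, $\Lambda\equiv1$, and the second estimate of Lemma 4.3 does not use the Fourier support. Then (4.9) holds with $E=\|u\|^2$ and $\varepsilon=|\mu|^{1/2}$, for bounded solutions of any size. Each global solution is thus eventually $\mathcal O(\Omega(|\mu|^{1/2}))$ in $L^2_{\rm ul}$, and tends to zero if $\mu=0$. This extends the result of [MRRZ25] quoted above to $d=3$.

## 5. Decay of perturbations of the front

### 5.1. Linear dynamic

*Proof of Corollary 2.6.* In the variables $(u-1,v)$ and at $\mu=\beta=0$, we have $L(s)=\mathrm{diag}(-Ds-2\alpha,-(1-s)^2)$ and $\phi=\phi^*=(0,1)$. Hence $B_0=0$, $h\equiv0$ and $\Gamma\equiv\sigma$, so that $(H_1)$ and $(H_2)$ hold.

The KPP front satisfies $0<q_*<1$, converges exponentially to $1$ at $-\infty$, and is $\mathcal O(\xi e^{-\eta_*\xi})$ at $+\infty$. It remains to prove the estimate of $(H_3)$ for
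$$\partial_tp=D\Delta p+c_*\partial_\xi p+\alpha(1-3q_*^2)p+\beta v,\qquad\partial_tv=-(1+\Delta)^2v+c_*\partial_\xi v+\mu v-\gamma(1-q_*)v.$$

*The SH component.* After conjugation by $e^{\nu\cdot x}$, $\nu\in\mathbb R^d$, the symbol of $-(1+\Delta)^2+c_*\partial_\xi$ has real part
$$-(1-|k|^2+|\nu|^2)^2+4(k\cdot\nu)^2-c_*\nu_1\le\Sigma(\nu):=4|\nu|^2+8|\nu|^4-c_*\nu_1.$$
Fix a small $\theta\in(0,\eta_*)$, so that $\Sigma(\theta e_1)<0$. Since $\gamma(1-q_*)\ge0$, there is $\kappa>0$ such that $\|e^{\nu\cdot x}v(t)\|_2\le e^{-\kappa t}\|e^{\nu\cdot x}v(0)\|_2$ for $\mu$ small and all $\nu$ near $\theta e_1$.

Split $v(0)$ into pieces supported in unit cubes. For each piece, let $\nu-\theta e_1$ have fixed small length and point from its cube to the observation point. This gains a factor exponentially small in their distance. Summing the pieces and using parabolic smoothing, we get
$$\sup e^{\theta\xi}|v(t)|\lesssim e^{-\kappa t}\sup e^{\theta\xi}|v(0)|\le e^{-\kappa t}\|v(0)\|_-.$$
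In particular, $\|q_*v(t)\|_-\lesssim e^{-\kappa t}\|v(0)\|_-$.

The assumption on $\gamma$ reads $\Sigma(\eta_*e_1)<\gamma$. After conjugation by $e^{\eta_*\xi}$, the constant coefficient part of the $v$ equation therefore has a kernel whose moments all decay exponentially in time, as in Lemma 4.2. Treating $\gamma q_*v$ as a source gives exponential decay of $v/\omega_-$ on $\xi\ge0$. After reducing $\kappa$, we have $\|v(t)\|_-\lesssim e^{-\kappa t}\|v(0)\|_-$.

*The KPP component.* By Duhamel's formula, it now suffices to treat $\beta=0$. By the maximum principle we may take $p(0)=\omega_-$, so the problem is one-dimensional. The estimate is then that of [FH18, Gar21], of which we give a short proof.

The function $w=e^{\eta_*\xi}p$ solves $\partial_tw=Dw''-3\alpha q_*^2w$. Thus $0\le w\le e^{t(D\partial_\xi^2-V)}w(0)\le1$, where $V\ne0$ is smooth, even and compactly supported, with $0\le V\le3\alpha q_*^2$. The even solution of $Dy''=Vy$ with $y(0)=1$ is comparable to $1+|\xi|$. Conjugation by $y$ gives the symmetric Markov semigroup on $L^2(y^2d\xi)$ with Dirichlet form $D\int|g'|^2y^2$.

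The radial Sobolev inequality of $\mathbb R^3$, applied on each half-line, gives $\|g\|_{L^6(y^2d\xi)}\lesssim\|g'\|_{L^2(y^2d\xi)}$. Such an inequality implies that the semigroup maps $L^1$ to $L^\infty$ with norm $\mathcal O(t^{-3/2})$ [Dav89, Theorem 2.4.2]. Since $yw(0)$ is integrable, $w\lesssim(1+t)^{-3/2}(1+|\xi|)$. This is the required bound on any half-line $\xi\ge-\xi_0$.

Choose $\xi_0$ so that $3q_*^2\ge2$ for $\xi\le-\xi_0$. There, $C(t_0+t)^{-3/2}e^{-\theta\xi}$ is a supersolution for $t_0\ge3/(2\alpha)$, and it dominates $p$ for $C$ large. ∎

### 5.2. Nonlinear dynamic

We use the two-norm scheme of [GS07, BGS09, Gar21], with Theorem 2.1 in place of the Ginzburg-Landau approximation.

*Proof of Theorem 2.5.* In the moving frame, $\partial_tP=\mathcal A_\mu P+\mathcal R(P)$, with $|\mathcal R(P)|\lesssim|P|^2$ for $|P|\le1$. Set $N(t)=\|P(t)\|_\infty+\|P(t)\|_+$. Since $\omega_-=\omega_+$ on $\xi\le0$ and $\omega_+^2\lesssim\omega_-$ on $\xi\ge0$,
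$$\|\mathcal R(P)\|_-\lesssim N\,\|P\|_+.$$

Fix a small $\delta_1>0$, and suppose that $N\le\delta_1$ on $[0,j]$ for some integer $j\geq0$. This holds for $j=0$ if $\delta\le\delta_1$. The weight $\omega_+$ is log-Lipschitz, so local theory extends the solution to $[0,j+1]$ with $N\le C\delta_1$. By Duhamel's formula and $(H_3)$, the finite quantity
$$\Theta=\sup_{t\le j+1}(1+t)^{3/2}\|P(t)\|_+$$
satisfies $\Theta\le C_0\|P_0\|_-+C\delta_1\Theta$. Hence $\Theta\le2C_0\|P_0\|_-$.

In the laboratory frame, $P$ solves the equation in (2.5) with $F=f_\mu(Q_\mu+P)-f_\mu(Q_\mu)-f(P)$. Since $|Q_\mu|\omega_+$ is bounded,
$$|F|\lesssim|Q_\mu||P|+|\mu||P|\lesssim\delta(1+t)^{-3/2}+|\mu||P|.$$
Theorem 2.1 therefore applies with $\varepsilon=C(|\mu|^{1/2}+\delta^{1/3})$, and gives $\|P\|_\infty\lesssim\Omega(\varepsilon)$. For $\mu$ and $\delta$ small, we recover $N\le\delta_1$ on $[0,j+1]$. By induction, the solution is global and the weighted estimate holds.

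We have also obtained (2.6) for $t\le\delta^{-2/3}$. For larger $t$, apply Theorem 2.1 from time $t/2$, with initial bound $\delta_0$ and $\varepsilon=C(|\mu|^{1/2}+t^{-1/2})$. ∎

## Appendix A. Proof of Theorem 2.3

We restrict to periodic functions, for which center manifold and Lyapunov-Schmidt reductions are available [Hen81].

*The hexagon coefficient.* Consider functions with the periods and symmetries of $\mathcal H=\sum_{j=0}^5e^{ik_{j\pi/3}\cdot x}$. The center manifold is tangent to $\mathcal H\phi_0$, and the reduced equation is $\dot A=2h(1)A^2+\mathcal O(A^3)$. Stability forces $h(1)=0$.

*First item.* Suppose that the Landau form is negative on such a family, and merge directions that coincide modulo $\pi$. Since $G$ is continuous outside $\frac\pi3\mathbb Z$, we may assume that the $k_{\theta_j}$ have rational coordinates. Restrict to even functions with Fourier support in a lattice $N^{-1}\mathbb Z^2$ that contains them, and add to the family all other unit vectors of this lattice. No two of them make an angle $\pi/3$, since $\sin(\pi/3)$ is irrational.

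With $a=\sum2A_j\cos(k_{\theta_j}\cdot x)$, the center manifold is $u=\phi_0a-L^{-1}B_0(a^2)+\mathcal O(|A|^3)$. The cubic part of the reduced vector field is the projection of $-a\,\Gamma(-\Delta)(a^2)$ on the critical modes, which is (2.3). Thus
$$\dot A=-\nabla V(A)+\mathcal O(|A|^4),\qquad V=\frac14\sum_{i,j}G(\theta_i-\theta_j)A_i^2A_j^2.$$
On the unit sphere, $V$ has a negative minimum. Choose a regular value $-c$ between this minimum and $0$. Near the origin, $V/|A|^4$ strictly decreases on the boundary of the nonempty cone $\{V<-c|A|^4\}$, so small solutions cannot leave this cone. Inside it, $\frac d{dt}|A|^2=-8V+\mathcal O(|A|^5)\ge c|A|^4$. This contradicts stability.

*Second item.* We look for steady states $u=A\phi(s)\mathcal H(\sqrt s\,x)+\mathcal O(A^2)$. The cubic coefficient of the bifurcation equation is computed as above, with $\Gamma_\perp(1)$ in place of $\Gamma(1)$. By (3.2), it equals $-g-4h'(1)^2$, where $g=G(0)+2G(\pi/3)$. After division by $A$, the equation reads
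$$0=\lambda(s)+2h(s)A-\big(g+4h'(1)^2\big)A^2+\dots=-\big(m-2h'(1)A\big)^2-gA^2+\mathcal O(|m|^3+|A|^3).$$
If $g<0$, the intermediate value theorem gives a solution $m=\mathcal O(A)$ for each small $A\ne0$. These steady states contradict asymptotic stability. Hence the Landau form of the hexagon, which equals $3g$, is nonnegative. ∎

## Appendix B. Proof of Proposition 2.4

Let $\varepsilon=\sqrt\mu$ and $A(t)=ae^{\mu t}$. The function $U=A(t)J_0(|x|)$ solves the linear equation, and $u$ is global by Corollary 2.2. The difference $v=u-U$ is radial, and belongs to $H^2$ because $U^3\in L^2$. Set $\mathcal N=\|(1+\Delta)v\|_2^2+\mu\|v\|_2^2$.

We have $|J_0(k|x|)|\lesssim(1+k^{-1/2})(1+|x|)^{-1/2}$. Radial Fourier inversion and Cauchy-Schwarz then give
$$|v(x)|\lesssim\frac{\mathcal N^{1/2}}{(1+|x|)^{1/2}}\Big(\int_0^\infty\frac{(1+k)\,dk}{(1-k^2)^2+\mu}\Big)^{1/2}\lesssim\frac{(\mathcal N/\varepsilon)^{1/2}}{(1+|x|)^{1/2}}. \tag{B.1}$$
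We use this bound for $|x|\le1/\varepsilon$, and Cauchy-Schwarz elsewhere, to get $\int|U|^3|v|\lesssim A^3|\log\varepsilon|(\mathcal N/\varepsilon)^{1/2}$. Since $((U+v)^3-U^3)v\ge0$,
$$\frac d{dt}\|v\|_2^2+\mathcal N\le4\mu\|v\|_2^2+C\varepsilon^{-1}A^6|\log\varepsilon|^2.$$
The source grows at rate $6\mu>4\mu$, and $v(0)=0$. Hence $\int_0^T\mathcal N\lesssim(\varepsilon\mu)^{-1}A(T)^6|\log\varepsilon|^2$ for all $T$.

Define $T$ by $A(T)^2=c_0\varepsilon/|\log\varepsilon|$. For small $a$ we have $T\ge1/\mu$. At some time $t\in[T-1/\mu,T]$, we then have $\mathcal N\lesssim\varepsilon^{-1}A(T)^6|\log\varepsilon|^2$, and (B.1) gives $|v(t,0)|\le Cc_0A(T)$. Since $U(t,0)\ge A(T)/e$, a small absolute $c_0$ yields $u(t,0)\ge A(T)/4$. ∎

## Appendix C. Two examples

Consider the Brusselator
$$\partial_tu=\Delta u+a-(b+1)u+u^2v,\qquad\partial_tv=D\Delta v+bu-u^2v,$$
with $D>3$, at the point $a^2=D$, $b=4$. Around the equilibrium $(a,b/a)$,
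$$L(s)=\begin{pmatrix}3-s&a^2\\-4&-a^2(1+s)\end{pmatrix},\qquad f=\Big(\frac4au^2+2auv+u^2v\Big)\begin{pmatrix}1\\-1\end{pmatrix}.$$
The trace of $L$ is negative and its determinant is $a^2(s-1)^2$. So $(H_1)$ holds with $\lambda''(1)=-2\varkappa$, where $\varkappa=a^2/(2a^2-2)$.

With $\phi=(1,(\lambda+s-3)/a^2)$, we find $\phi_0^*\cdot(1,-1)=\varkappa$, $B_0=0$, $h'(1)=2\varkappa/a$ and $c_3=-2\varkappa/a^2$. Therefore
$$\Gamma(s)=\frac1{D-1}\ \text{ for }s\ne1,\qquad\Gamma(1)=\frac1{2(D-1)}.$$
Hypothesis $(H_2)$ holds in both dimensions, and Corollary 2.2 applies with $\mu=(a-\sqrt D,b-4)$.

As a second example, take
$$\partial_tu=-(1+\Delta)^2u+\mu u+uw-\sigma u^3,\qquad\partial_tw=D\Delta w-w+u^2.$$
Here $h\equiv0$ and $\Gamma(s)=\sigma-(1+Ds)^{-1}$. By concavity of $\Gamma$, we have $G(\theta)\ge2G(0)$ for $\theta\notin\pi\mathbb Z$. In the plane, $(H_2)$ thus holds exactly when $3\sigma>2+(1+4D)^{-1}$, which allows $\Gamma(0)<0$. When the reverse strict inequality holds, Theorem 2.3 shows that the conclusion of Corollary 2.2 fails.

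## References

[BGS09] M. Beck, A. Ghazaryan, B. Sandstede, Nonlinear convective stability of travelling fronts near Turing and Hopf instabilities, *J. Differential Equations* 246 (2009).

[BS26] T. Belin, G. Schneider, A Ginzburg-Landau approximation theorem for quasilinear pattern-forming systems in uniformly local Sobolev spaces, arXiv:2608.19035.

[BS78] S. N. Brown, K. Stewartson, On finite amplitude Bénard convection in a cylindrical container, *Proc. R. Soc. Lond. A* 360 (1978).

[CE90] P. Collet, J.-P. Eckmann, The time dependent amplitude equation for the Swift-Hohenberg problem, *Comm. Math. Phys.* 132 (1990).

[Cor77] A. Córdoba, The Kakeya maximal function and the spherical summation multipliers, *Amer. J. Math.* 99 (1977).

[CH93] M. C. Cross, P. C. Hohenberg, Pattern formation outside of equilibrium, *Rev. Mod. Phys.* 65 (1993).

[Dav89] E. B. Davies, *Heat kernels and spectral theory*, Cambridge University Press, 1989.

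[FH18] G. Faye, M. Holzer, Asymptotic stability of the critical Fisher-KPP front using pointwise estimates, *Z. Angew. Math. Phys.* 70 (2018).

[Fef73] C. Fefferman, A note on spherical summation multipliers, *Israel J. Math.* 15 (1973).

[Gar21] L. Garénaux, Nonlinear convective stability of a critical pulled front undergoing a Turing bifurcation at its back: a case study, arXiv:2110.02946.

[GLY17] A. Ghazaryan, Y. Latushkin, X. Yang, Stability of a planar front in a multidimensional reaction-diffusion system, arXiv:1707.00193.

[GS07] A. Ghazaryan, B. Sandstede, Nonlinear convective instability of Turing-unstable fronts near onset: a case study, *SIAM J. Appl. Dyn. Syst.* 6 (2007).

[GK85] Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, *Comm. Pure Appl. Math.* 38 (1985).

[Hen81] D. Henry, *Geometric theory of semilinear parabolic equations*, Springer, 1981.

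[KNP95] E. A. Kuznetsov, A. A. Nepomnyashchy, L. M. Pismen, New amplitude equation for Boussinesq convection and nonequilateral hexagonal patterns, *Phys. Lett. A* 205 (1995).

[MRRZ25] I. Melbourne, J. Rademacher, B. Rink, S. Zelik, Quasicrystals in pattern formation. Part II: Spatially almost-periodic profiles and global existence, arXiv:2501.18042.

[MS95] A. Mielke, G. Schneider, Attractors for modulation equations on unbounded domains: existence and comparison, *Nonlinearity* 8 (1995).

[Mor68] C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation, *Proc. R. Soc. Lond. A* 306 (1968).

[PZM85] Y. Pomeau, S. Zaleski, P. Manneville, Axisymmetric cellular structures revisited, *Z. Angew. Math. Phys.* 36 (1985).

[RW26] B. de Rijk, J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832.

[SS01] B. Sandstede, A. Scheel, Essential instabilities of fronts: bifurcation, and bifurcation failure, *Dyn. Syst.* 16 (2001).

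[Sch94] G. Schneider, Global existence via Ginzburg-Landau formalism and pseudo-orbits of Ginzburg-Landau approximations, *Comm. Math. Phys.* 164 (1994).

[Sch95] G. Schneider, Validity and limitation of the Newell-Whitehead equation, *Math. Nachr.* 176 (1995).

[Sch99] G. Schneider, Global existence results for pattern forming processes in infinite cylindrical domains: applications to 3D Navier-Stokes problems, *J. Math. Pures Appl.* 78 (1999).

[Str88] M. Struwe, On the evolution of harmonic maps in higher dimensions, *J. Differential Geom.* 28 (1988).
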